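# Rapid mixing of interacting particle systems is stable without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crawford and De Roeck proved that exponential ergodicity of an attractive spin system survives small, possibly non-reversible, changes of the rates. They left open whether attractivity is needed. We remove it in two settings, assuming that boxes forget their initial state in polylogarithmic time. The first is Glauber dynamics for an arbitrary finite-range interaction, in every dimension. There we also show that polylogarithmic mixing on tori implies logarithmic mixing, for the dynamics and for all its small perturbations. The second is an arbitrary translation-invariant finite-range system in dimension one or two. We adapt the locking of ambiguities and the first-moment argument of Bérard and Piau, replacing their coupling-from-the-past hypothesis by an entropy estimate.

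## 1. Introduction

### 1.1 Setting

Let $S$ be a finite set, $|x|$ the sup norm, and $B_n=\{x\in\mathbb Z^d:|x|\le n\}$. Fix a range $\ell\ge1$. Let $G$ be $\mathbb Z^d$ or a torus $(\mathbb Z/N\mathbb Z)^d$. A *system* on $G$ is the continuous-time Markov process on $S^G$ in which the pattern $\sigma$ on $x+B_\ell$ is replaced by $\sigma'\neq\sigma$ at rate $c_x(\sigma,\sigma')$.

The *reference system* lives on $\mathbb Z^d$, has rates $c_x=c$ independent of $x$, and has semigroup $P_t$. An *$\varepsilon$-perturbation* is any system on $G$ with
$$|\tilde c_x(\sigma,\sigma')-c(\sigma,\sigma')|\le\varepsilon\quad\text{for all }x,\sigma,\sigma'.$$
Its semigroup is $\tilde P_t$. It need not be reversible or translation invariant. Since $\ell$ may be enlarged, it can have any fixed finite range.

We write $\eta P_t$ for the law at time $t$ started from $\eta$. We write $\|\alpha-\beta\|_\Lambda\in[0,1]$ for the total variation distance between the marginals on $\Lambda$, and omit $\Lambda$ when it is the whole lattice. For continuous $f$, let $\Delta_xf$ be the largest change of $f$ caused by changing the spin at $x$, and put $|||f|||=\sum_x\Delta_xf$.

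Our hypothesis is rapid mixing in infinite volume.

> **(RM)** There is $K$ such that, for all large $n$ and $t=(\log n)^K$,
> $$\sup_{\eta,\eta'}\|\eta P_t-\eta'P_t\|_{B_n}\le \tfrac12 .$$

It implies that there is a unique invariant measure $\mu$ (§2). It follows from uniform exponential ergodicity, $\|P_tf-\mu(f)\|_\infty\le Ce^{-\gamma t}|||f|||$. It also follows from polylogarithmic mixing on tori (§2). It makes no assumption about boxes with frozen boundary conditions.

The problem is whether uniqueness and fast relaxation persist for all $\varepsilon$-perturbations, for some $\varepsilon>0$ independent of the volume.

### 1.2 Previous results

* Stability is classical when the given updates already contract, as under Liggett's $M<\epsilon$ condition [10]. Under strong spatial mixing, sufficiently large heat-bath block updates contract [5].
* Holley [7] treated attractive perturbations of attractive systems. Crawford and De Roeck [3] treated arbitrary perturbations of exponentially ergodic attractive two-state systems. They identify attractivity as a main restriction of their method, and leave its necessity open even for reversible dynamics.
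* Bérard and Piau [1] treated positive-rate systems that have a coupling from the past exploring an exponentially integrable number of updates.
* Cubitt, Lucia, Michalakis and Pérez-García [4] showed that under rapid mixing a perturbation moves local expectations by $O(\varepsilon)$. This does not give ergodicity of the perturbed system.
* For quantum dynamics, Montañà-López et al. [14] showed that rapid mixing can be unstable, and gave sufficient conditions for stability.
* Yin and Khemani [17] obtained a spectral gap for non-monotone Glauber dynamics along paths of Gibbs measures that start at a product measure and have strong decay of correlations. This concerns reversible dynamics, and a gap does not by itself give logarithmic mixing.

### 1.3 New results

Call $a\in S$ a *reset symbol* if the transition that changes only the central spin to $a$ has positive rate from every pattern whose central spin is not $a$. Under the usual positive rates condition, every symbol is a reset symbol.

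Fix a symbol $a$, chosen to be a reset symbol if there is one. Let $M_A$ be the map that sets all spins in $A$ to $a$, and let $\alpha M_A$ be the image of a law $\alpha$. We use the following return-to-equilibrium property.

> **(RE)** There is $K$ such that $\|\mu M_AP_t-\mu\|\le 1/n$ for all large $n$, all $A\subset B_n$, and $t=(\log n)^K$.

We call $\mu$ a *Markov field* if, for some $r$, the conditional law in any finite set given its complement depends only on the spins within distance $r$ of the set. Hard constraints are allowed.

**Theorem 1.** *Suppose that the reference system satisfies (RM), has a reset symbol, and satisfies one of the following:*

1. *$\mu$ is a Markov field;*
2. *$d=1$ and every symbol is a reset symbol;*
3. *(RE).*

*Then there are $\varepsilon,\gamma,C,N_0>0$ such that every $\varepsilon$-perturbation, on $\mathbb Z^d$ or on a torus of side $N\ge N_0$, satisfies*
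$$|||\tilde P_tf|||\le Ce^{-\gamma t}|||f|||,\qquad \|\eta\tilde P_t-\eta'\tilde P_t\|\le Ce^{-\gamma t}\,\#\{x:\eta_x\ne\eta'_x\}.\tag{1}$$
*In particular it has a unique invariant measure $\tilde\mu$, and $\|\eta\tilde P_t-\tilde\mu\|_\Lambda\le C|\Lambda|e^{-\gamma t}$ for all $\eta$ and all finite $\Lambda$.*

Conversely, (1) for the reference system implies both (RM) and (RE). So for systems with a reset symbol, these two properties characterize (1).

**Theorem 2.** *Let $d\le2$ and assume only (RM). There are $\varepsilon,\gamma,C>0$ such that every $\varepsilon$-perturbation on $\mathbb Z^d$ has a unique invariant measure $\tilde\mu$, and*
$$\|\eta\tilde P_t-\tilde\mu\|_{B_L}\le Ce^{L-\gamma t}\quad\text{for all }\eta,L,t.$$

**Corollary 3.** *Consider the heat-bath or Metropolis dynamics of any bounded, translation-invariant, finite-range interaction on $\mathbb Z^d$, or of the hard-core model. The following are equivalent:*

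* *(a) (RM) holds.*
* *(b) The mixing time on the torus of side $N$ is $(\log N)^{O(1)}$.*
* *(c) For some $\varepsilon>0$, all $\varepsilon$-perturbations have mixing time $O(\log N)$ on tori and are uniformly exponentially ergodic on $\mathbb Z^d$, with common constants.*

Indeed, these dynamics have a reset symbol, and any Gibbs measure is an invariant Markov field. So Theorem 1 gives (a)⇒(c). The implication (c)⇒(b) is trivial, and (b)⇒(a) is proved in §2.

**Remarks.**

1. Corollary 3 applies throughout the strong spatial mixing regime, where (RM) is known [13, 16]. It does not require strong spatial mixing.
2. Marcovici and Taati [12] proved logarithmic mixing of boxes for positive-rate systems with an invariant Bernoulli measure. By Theorem 1, each such system has a whole neighbourhood of exponentially ergodic systems.
3. For translation-invariant reference rates, Theorem 1 contains the stability theorem of [3]. Under the monotone coupling, two copies disagree at a given site with probability at most $Ce^{-ct}$. Together with (2) below, this gives (RM) and (RE). The two constant configurations are not both absorbing, so attractivity provides a reset symbol.
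4. The reset symbol cannot be dropped from Theorem 1. Flip each pair of neighbouring spins of $\{0,1\}^{\mathbb Z}$ at rate one. The parities of the numbers of flips are independent with bias $e^{-2t}$, so (RM) holds with $\mu$ uniform. On a torus, however, total parity is conserved. Theorem 2 covers this example.

We do not settle the case $d\ge3$ for systems with no reset symbol. For systems in $d\ge3$ with a reset symbol and a non-Markov invariant measure, we only reduce the problem to (RE).

### 1.4 Method

We take two ideas from Bérard and Piau [1]. First, an ambiguous spin can be *locked*: it is treated as if an unconditional update had fixed it, at a controlled cost in likelihood. Second, ambiguities need not all be resolved. It suffices that their expected number of descendants is less than one.

In [1], locking is performed inside a coupling from the past, which (RM) does not supply. We show instead that the final state of a box carries only a surface-order amount of information about the early updates. It therefore cannot reveal whether a typical small block was locked. For Theorem 2, where nothing can be locked, the same estimate lets us move an ambiguity in a chosen direction.

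Volume-versus-surface entropy arguments go back to Holley [6]; see also [11, 12]. Our averaging by the chain rule resembles the area theorem of coding theory [15]. The first-moment step takes the form of path coupling [2], and the time reversal in §6 is classical [8].

We use standard facts about entropy $\mathrm H$ and mutual information $\mathrm I$: the chain rule and the inequalities of Fano and Pinsker [9]. We write $\mathrm{TV}(Y,Y')$ for the total variation distance between the laws of $Y$ and $Y'$. Constants $C$ depend only on the reference system and $\ell$, and may change from line to line.

## 2. Preliminaries

### Graphical construction

Assume $\varepsilon\le1$ and fix a sufficiently large constant $\rho\geq1$. Each site carries an independent rate-$\rho$ Poisson process of *marks*, with independent labels uniform on $[0,\rho]$. A mark at $x$ with label $u$ replaces the pattern $\sigma$ on $x+B_\ell$ by $\varphi(\sigma,u)$. For $\sigma'\ne\sigma$, the set $\{u:\varphi(\sigma,u)=\sigma'\}$ has length $c(\sigma,\sigma')$.

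For each reset symbol we reserve an interval of labels, of some fixed length $\kappa>0$, on which $\varphi$ sets the central spin to that symbol whatever $\sigma$ is.

An $\varepsilon$-perturbation can be driven by the same marks, with maps $\tilde\varphi_x$ that equal $\varphi$ outside a set of labels of length at most $C\varepsilon$. Marks with such exceptional labels are called *perturbative*.

Write $x\to y$ by time $t$ if $x=y$, or if there are marks at sites $x_1,\dots,x_k$, at increasing times in $[0,t]$, such that consecutive terms of $x,x_1,\dots,x_k,y$ are within distance $2\ell$. In the latter case $|x-y|\le4\ell k$. Counting such sequences gives, with $v=\rho|B_{2\ell}|e^{4\ell}$,
$$\mathbb P\big(x\to y\text{ for some $y$ with }|y-x|\ge D\big)\le\sum_{k\ge D/4\ell}\frac{(\rho|B_{2\ell}|t)^k}{k!}\le e^{vt-D}.\tag{2}$$
The same bound holds with $y\to x$.

Suppose two evolutions use the same marks, although each may ignore some marks or apply different maps to them. If they differ at $y$ at time $t$, then $x\to y$ for some site $x$ at which either the initial states differ or a mark was treated differently. This follows by tracing the disagreement backwards in time. We use (2) through this observation.

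### Admissible systems

Let $n$ be a large integer. Call a system *admissible* if it is an $e^{-n}$-perturbation on $\mathbb Z^d$ or on a torus of side at least $100n$. This class contains the reference system and is invariant under translations.

We write $O(n^{-\infty})$ for a quantity that is smaller than every inverse power of $n$, uniformly over admissible systems and initial states. At the end of each main proof we fix $n$ and take $\varepsilon=e^{-n}$.

For $R\le10n$, $t\le\sqrt n$, any admissible system, and any initial laws $\alpha,\beta$, we have
$$\|\alpha\tilde P_t-\beta P_t\|_{B_R}\le\|\alpha-\beta\|_{B_{R+n}}+O(n^{-\infty}).\tag{3}$$
To see this, couple the initial states optimally on $B_{R+n}$ and use the same marks in $B_{R+n/2}$. On $B_R$, each process agrees with the reference evolution that uses only these marks, unless one of the marks is perturbative or a path reaches $B_R$ from outside $B_{R+n/2}$. Both events have probability $O(n^{-\infty})$.

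Applying (3) to the unperturbed rates on the torus of side $100n$ shows that polylogarithmic mixing on tori implies (RM).

### Consequences of (RM)

Assume (RM) from now on, and put $t_0=(\log2n)^K$. Let $f$ take values in $[0,1]$ and depend only on $B_n$. By (2), for $j\le2\log_2n$ the function $P_{jt_0}f$ is uniformly within $O(n^{-\infty})$ of a function depending only on $B_{2n}$. Hence
$$\operatorname{osc}P_{(j+1)t_0}f\le\tfrac12\operatorname{osc}P_{jt_0}f+O(n^{-\infty}),$$
where $\operatorname{osc}=\sup-\inf$. So the invariant measure $\mu$ is unique, and therefore translation invariant. After increasing $K$, we may assume that $K\ge2$ and that for all large $n$,
$$\sup_\eta\|\eta P_t-\mu\|_{B_n}\le1/n\qquad\text{for }t\ge(\log n)^K.\tag{4}$$
When (RE) holds, we take $K$ large enough for it as well.

Set
$$T=1+(\log12n)^K,\qquad w=\lceil6vT\rceil.$$
Both are polylogarithmic in $n$, and $e^{3vT-w}=O(n^{-\infty})$. By (3) and (4), every admissible system satisfies
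$$\sup_\eta\|\eta\tilde P_T-\mu\|_{B_{10n}}\le1/n.\tag{5}$$

### The first-moment bound

**Lemma 4.** *Let $\tau\le3T$ and $U\subset B_n$. Suppose that every admissible system satisfies*
$$\|\eta\tilde P_\tau-\eta'\tilde P_\tau\|_{G\setminus U}\le\delta$$
*whenever $\eta,\eta'$ differ only at $0$. Then, for every admissible system, continuous $f$ and site $x$,*
$$\Delta_x(\tilde P_\tau f)\le\sum_{y\in\mathbb Z^d}k(y)\,\Delta_{x+y}f,$$
*where*
$$k(y)=2\cdot\mathbf 1_{y\in U}+2\delta\,\mathbf 1_{|y|\le w}+e^{-|y|/2}\,\mathbf 1_{|y|>w}.$$

*Proof.* By translation, take $x=0$. Put $f_1=f\circ M_U$ and $f_2=f_1\circ M_{B_w}$, and write $f=(f-f_1)+(f_1-f_2)+f_2$.

The first term has sup norm at most $\sum_{y\in U}\Delta_yf$. The second does not depend on the spins in $U$, and has sup norm at most $\sum_{|y|\le w}\Delta_yf$. These give the first two terms of $k$.

For $f_2$, run both processes with the same marks. Its two expectations differ by at most $\sum_{|y|>w}\mathbb P(0\to y)\Delta_yf$. Since $v\tau\le w/2$, (2) gives the third term. ∎

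We think of $k(y)$ as the mean number of ambiguities at $y$ produced by one ambiguity at $0$.

## 3. An area law

Let $\Lambda=B_{n+w}$. Run the reference system from $\zeta$ for time $T$, using only the marks in $B_{n+2w}$, and let $X^\zeta$ be the resulting configuration on $\Lambda$. It depends on $\zeta$ only through the spins in $B_{2n}$. Let $\Sigma$ be the collection of marks in $(B_{n+2w}\setminus B_n)\times[0,T]$.

The pair $(X^\zeta,\Sigma)$ is a local object that does not involve the perturbation. It nevertheless controls the perturbed system on the entire lattice.

**Lemma 5.** *If $\zeta,\zeta'$ agree outside $B_{n/2}$ and $U\subset\Lambda$, then every admissible system satisfies*
$$\|\zeta\tilde P_T-\zeta'\tilde P_T\|_{G\setminus U}\le\mathrm{TV}\big((X^\zeta_{\Lambda\setminus U},\Sigma),(X^{\zeta'}_{\Lambda\setminus U},\Sigma)\big)+O(n^{-\infty}).$$

*Proof.* Let $Z$ be the time-$T$ state on $G\setminus\Lambda$ of the perturbed evolution that uses only the marks outside $B_n$. These marks do not read $B_{n/2}$, so $Z$ is the same for $\zeta$ and $\zeta'$. It is a function of $\Sigma$ and of the marks outside $B_{n+2w}$. The latter marks are independent of $(X^\zeta,X^{\zeta'},\Sigma)$.

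With probability $1-O(n^{-\infty})$, the following all hold up to time $T$:

* there is no perturbative mark in $B_{n+2w}$;
* no path reaches $\Lambda$ from outside $B_{n+2w}$;
* no path from $B_n$ leaves $\Lambda$.

On this event, the perturbed process from $\zeta$ equals $X^\zeta$ on $\Lambda$ and $Z$ outside $\Lambda$. The same holds for $\zeta'$. Applying a common Markov kernel cannot increase total variation, which proves the claim. ∎

**Lemma 6.** *Let $\zeta$ be deterministic, or random and independent of the marks. Let $V$ consist of $\zeta$, $\Sigma$, and the marks in $B_n\times[0,1]$. Then*
$$\mathrm I(V;X^\zeta)\le Cwn^{d-1}.$$

*Proof.* Write $X=X^\zeta$ and $B=B_{n-w}$. Let $X'$ be the time-$T$ state on $B$ of the reference evolution that uses only the marks in $B_n$. By (2), $\mathbb P(X'\ne X_B)=O(n^{-\infty})$.

The state of this evolution at time $1$ is determined by $V$, and its later marks are independent of $V$. By (2) and (4), the conditional law of $X'$ given $V$ is therefore within $1/n+O(n^{-\infty})$ of the marginal of $\mu$ on $B$.

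A conditional maximal coupling now gives a random element $X''$ of $S^B$, independent of $V$, with $\mathbb P(X''\ne X_B)\le2/n$. By Fano's inequality,
$$\mathrm I(V;X)\le\mathrm I(V;X\mid X'')\le\mathrm H(X\mid X'')\le\log2+\Big(\frac2n|B|+|\Lambda\setminus B|\Big)\log|S|.$$
The right side is at most $Cwn^{d-1}$. ∎

## 4. Locking

For $\sigma\in S^J$, let $\zeta^\sigma$ be $\zeta$ with its spins on $J$ replaced by $\sigma$.

**Lemma 7.** *Let $\ell\le m\le n/10$ be an integer, $\emptyset\ne J\subset B_m$, and $0<h\le1$. Let $\sigma\in S^J$ consist of reset symbols. There is a function $F$ with values in $[0,1]$, depending only on the spins in $B_{3n}$, such that*
$$\|\zeta\tilde P_T-\zeta^\sigma\tilde P_T\|\le F(\zeta)+O(n^{-\infty})$$
*for every $\zeta$ and every admissible system, and*
$$\mu(F)\le Ch|J|+C\Big(\frac{m^dw}{n}\Big)^{1/2}\Big(\frac Ch\Big)^{|J|/2}.\tag{6}$$

*Proof.* Put $J^+=J+B_\ell$ and $\mathcal Z=5m\mathbb Z^d\cap B_{n/4}$. The sets $z+J^+$, for $z\in\mathcal Z$, are disjoint subsets of $B_{n/2}$. Also $|\mathcal Z|\ge(n/20m)^d$.

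Let $E_z$ be the event that the marks in $(z+J^+)\times[0,h]$ consist of exactly one reset to $\sigma_y$ at $z+y$ for each $y\in J$, and nothing else. These events are independent of one another and of $\Sigma$. Their common probability is
$$p=e^{-\rho h|J^+|}(\kappa h)^{|J|}\ge(h/C)^{|J|}.$$

Fix $\zeta$ and write $Y^\zeta=(X^\zeta,\Sigma)$. Let $e_z$ be the total variation distance between the law of $Y^\zeta$ and its conditional law given $E_z$. Pinsker's inequality, independence and Lemma 6 give
$$2p\sum_ze_z^2\le\sum_z\mathrm I(\mathbf 1_{E_z};Y^\zeta)\le\mathrm I\big((\mathbf 1_{E_z})_z;Y^\zeta\big)=\mathrm I\big((\mathbf 1_{E_z})_z;X^\zeta\mid\Sigma\big)\le Cwn^{d-1}.\tag{7}$$

Let $\zeta^z$ be $\zeta$ with the translate of $\sigma$ written on $z+J$. Marks outside $z+J^+$ neither read nor write $z+J$. So, conditionally on $E_z$, the variable $Y^\zeta$ has the law of $Y^{\zeta^z}$ computed after deleting all marks in $(z+J^+)\times[0,h]$. The probability that there is any mark to delete is at most $\rho h|J^+|$. Hence
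$$F_z(\zeta):=\mathrm{TV}(Y^\zeta,Y^{\zeta^z})\le e_z+Ch|J|.$$

By (7) and Cauchy–Schwarz, the average of $F_z(\zeta)$ over $z\in\mathcal Z$ is at most the right side of (6), for every $\zeta$. Integrating against $\mu$, we find one $z$ for which $\mu(F_z)$ obeys that bound.

The function $F_z$ depends only on $B_{2n}$, and Lemma 5 gives
$$\|\zeta\tilde P_T-\zeta^z\tilde P_T\|\le F_z(\zeta)+O(n^{-\infty}).$$
Translate by $-z$, using the translation invariance of $\mu$ and of the admissible class. ∎

## 5. Proof of Theorem 1 under (RE)

After time $T$, a single ambiguity lies in a typical environment but has spread over $B_w$. This box is too large to lock at once by Lemma 7. We therefore lock it one site at a time, and use (RE) to make the intermediate configurations typical again.

Set
$$m=w^{3d},\qquad s=(\log m)^K,\qquad J=B_{\lceil2vs\rceil},\qquad\tau=2T+s.$$
Then $m$ is polylogarithmic in $n$, while $s$ and $|J|$ are bounded by powers of $\log\log n$. In particular $\tau\le3T$ for large $n$.

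**Step 1: small blocks.** Apply Lemma 7 with $\sigma\equiv a$ and $h=m^{-2}$. Since $(C/h)^{|J|}=n^{o(1)}$, for large $n$ we get
$$\mu(F)\le C|J|m^{-2}+n^{-1/2+o(1)}\le1/m.$$
Translating $F$ and integrating, we obtain, for every $x\in B_w$ and every law $\beta$,
$$\|\beta-\mu\|_{B_{4n}}\le\frac2m\quad\Longrightarrow\quad\|\beta\tilde P_T-\beta M_{x+J}\tilde P_T\|\le\frac4m.\tag{8}$$

**Step 2: the box $B_w$.** Fix any $\eta$ and put $\alpha=\eta\tilde P_T$. Enumerate $B_w$ as $x_1,x_2,\dots$, and define
$$A_j=\{x_1,\dots,x_j\},\qquad\beta_j=\alpha M_{A_j}\tilde P_s\qquad(0\le j\le|B_w|).$$
By (3), (5), and (RE) at scale $m$,
$$\|\beta_j-\mu\|_{B_{4n}}\le\|\alpha-\mu\|_{B_{5n}}+O(n^{-\infty})+\|\mu M_{A_j}P_s-\mu\|\le\frac2m.$$
So (8) applies to every $\beta_j$.

The laws $\alpha M_{A_{j-1}}$ and $\alpha M_{A_j}$ can be coupled to differ only at $x_j$. By (2),
$$\|\beta_{j-1}M_{x_j+J}-\beta_jM_{x_j+J}\|\le e^{-vs}\le1/m.$$
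Using (8) for both $\beta_{j-1}$ and $\beta_j$, we get $\|\beta_{j-1}\tilde P_T-\beta_j\tilde P_T\|\le9/m$. Summing over $j$ gives
$$\|\alpha\tilde P_{s+T}-\alpha M_{B_w}\tilde P_{s+T}\|\le9|B_w|/m.\tag{9}$$

**Step 3: subcriticality.** Let $\eta'$ differ from $\eta$ only at $0$, and put $\alpha'=\eta'\tilde P_T$. By (2), $\|\alpha M_{B_w}-\alpha'M_{B_w}\|=O(n^{-\infty})$. Applying (9) to both $\alpha$ and $\alpha'$ gives
$$\|\eta\tilde P_\tau-\eta'\tilde P_\tau\|\le19|B_w|/m.$$
Lemma 4 with $U=\emptyset$ therefore yields a kernel with
$$\sum_yk(y)\le\frac{38|B_w|^2}{w^{3d}}+\sum_{|y|>w}e^{-|y|/2}.$$
This tends to $0$ as $n\to\infty$. Fix $n$ so that it is at most $1/2$, and put $\varepsilon=e^{-n}$ and $N_0=100n$.

For $t\le\tau$, (2) gives $\Delta_x(\tilde P_tf)\le\sum_ye^{v\tau-|y|}\Delta_{x+y}f$. Composing these bounds, for every $t$ there is a kernel $k_t\geq0$ with
$$\Delta_x(\tilde P_tf)\le\sum_yk_t(y)\Delta_{x+y}f,\qquad\sum_yk_t(y)\le C2^{-t/\tau}.$$
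Summing over $x$ gives the first part of (1). For local $f$ with values in $[0,1]$ we have $\Delta_yf\le1$, which gives the second part.

Finally, $\operatorname{osc}g\le|||g|||$ for continuous $g$, and invariant measures exist by compactness. This gives uniqueness and the stated convergence. ∎

## 6. Verification of (RE)

### 6.1 Markov fields

Suppose that $\mu$ is a Markov field of range $r$. Let $\xi$ be a pattern on $B_{\ell+r}\setminus B_\ell$, and write $\mu(\sigma\xi)$ for the probability of the combined pattern. Invariance of $\mu$ gives
$$c(\sigma,\sigma')\,\mu(\sigma\xi)>0\quad\Longrightarrow\quad\mu(\sigma'\xi)>0.\tag{10}$$
Indeed, with positive probability the only mark in $B_{2\ell+r}\times[0,1]$ is one at the origin that performs this transition.

**The reversed process has finite range.** Define a system in which $\sigma'$, surrounded by $\xi$, becomes $\sigma$ at rate
$$c(\sigma,\sigma')\,\mu(\sigma\xi)/\mu(\sigma'\xi),$$
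with rate zero if the denominator vanishes. It is translation invariant, with bounded rates and range $\ell+r$. Denote its generator and semigroup by $\hat{\mathcal L}$ and $\hat P_t$, and the reference generator by $\mathcal L$.

Let $|||f|||$ and $|||g|||$ be finite. Write $\eta'$ for the result of putting $\sigma'$ on $x+B_\ell$ in $\eta$. By the Markov property and (10), a change of variables in each transition gives
$$\mu(f\hat{\mathcal L}g)=\sum_{x,\sigma'}\int c(\eta_{x+B_\ell},\sigma')\,f(\eta')\big(g(\eta)-g(\eta')\big)\,d\mu(\eta).$$
Hence
$$\mu(g\mathcal Lf)-\mu(f\hat{\mathcal L}g)=\mu(\mathcal L(fg))=0.$$
Functions with finite $|||\cdot|||$ lie in the domains of both generators and are preserved by both semigroups [10, Theorem I.3.9]. Differentiating $\mu(\hat P_{t-s}g\cdot P_sf)$ in $s$ therefore gives
$$\mu(g\,P_tf)=\mu(f\,\hat P_tg).\tag{11}$$

**Locking has a local density.** Apply (10) to the reset transitions. By the Markov property, the conditional probability that $\eta_0=a$ given all other spins is almost surely one of finitely many positive numbers. Thus $\mu M_{\{x\}}\le C\mu$, and by iteration $\mu M_A\le C^{|A|}\mu$. So $\mu M_A=g\mu$, where
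$$g=\frac{\mathbf 1\{\eta_A\equiv a\}}{\mu(\eta_A\equiv a\mid\eta_{A^c})}\le C^{|A|}.$$
For $A\subset B_n$, the function $g$ depends only on $B_{n+r}$. By (11), $\mu M_AP_t=(\hat P_tg)\mu$.

**Conclusion.** Put $n'=n^{d+1}$ and $t=(\log n')^K$. Apply (2) to the reversed system, with its own constant $\hat v$. The function $\hat P_tg$ is then uniformly within
$$C^{|B_n|}\,|B_{n+r}|\,e^{\hat vt-(n'-n-r)}\le e^{-n}$$
of a function depending only on $B_{n'}$, for large $n$. It is therefore within $2e^{-n}$ of its own conditional expectation given the spins in $B_{n'}$. By (4),
$$\|\mu M_AP_t-\mu\|\le\|\mu M_AP_t-\mu\|_{B_{n'}}+e^{-n}\le\frac1{n'}+e^{-n}\le\frac1n.$$
The left side is nonincreasing in $t$, so (RE) holds with exponent $K+1$.

### 6.2 Positive rates in one dimension

Let $L$ be large and $A\subset B_L$. Put
$$s=(\log L^2)^K,\qquad b=\lceil2vs\rceil,\qquad J=B_{L+3b}\setminus B_{L+b},$$
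so that $|J|=4b$.

Fix an initial state $\zeta$. By (2), with probability at least $1-L^{-2}$ both of the following hold at time $s$:

* the state on $B_{L+b}$ is the one computed using only the marks in $B_{L+2b}$;
* the state outside $B_{L+3b}$ is the one computed using only the marks outside $B_{L+2b}$.

These two computed states are independent. By (4), the law of the first is within $2L^{-2}$ of the marginal of $\mu$. The second does not depend on $\zeta_A$. Comparing the initial states $\zeta$ and $M_A\zeta$, and averaging over $\zeta\sim\mu$, we get
$$\|\mu M_AP_s-\mu\|_{\mathbb Z\setminus J}\le CL^{-2}.$$

Couple these two laws to agree outside $J$ with probability at least $1-CL^{-2}$. As in [1], we now sum over all possible values of the ambiguous spins:
$$\|\mu M_AP_{s+T}-\mu\|\le CL^{-2}+\sum_{\sigma\in S^J}\int\|\zeta P_T-\zeta^\sigma P_T\|\,d\mu(\zeta).$$
Apply Lemma 7 to the reference system with
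$$m=2L,\qquad h=L^{-2}|S|^{-|J|},\qquad n=\lceil e^{b^3}\rceil,$$
and with the corresponding $T$ and $w$. Since $\log L\le b$, we have $(C/h)^{|J|}=e^{O(b^2)}$. The sum is therefore at most
$$CbL^{-2}+e^{-b^3/2+O(b^2)}.$$
The total is at most $1/L$ for large $L$, and $s+T=(\log L)^{O(1)}$. This proves (RE) and completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

An ambiguity may now carry a conserved quantity, so we cannot expect to erase it. We move it away instead, and apply the first-moment bound with exponential weights.

**Step 1: a long chain of separated points.** We construct points $z_1,\dots,z_Q\in B_{n/4}$ and vectors $\theta_1,\dots,\theta_Q$ such that
$$Q\ge n^{d-1/2-o(1)},\qquad\theta_j\cdot(z_i-z_j)\ge w^2\quad\text{for }i<j.\tag{12}$$

For $d=1$, take $z_j=-w^2j$ for $1\le j\le n/(4w^2)$, and $\theta_j=1$.

For $d=2$, let $q=\lfloor\sqrt n/(4w)\rfloor$. For integers $|i|\le q$ and $1\le l\le q^2$, put
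$$z(i,l)=w^2\,(4qi,\ i^2-l),\qquad\theta(i,l)=\Big(-\frac i{2q},\ 1\Big).$$
Then
$$\theta(i,l)\cdot\big(z(i',l')-z(i,l)\big)=w^2\big((i'-i)^2+l-l'\big).$$
Listing the pairs in order of nondecreasing $l$ gives (12), with $Q=(2q+1)q^2$.

In both cases the last coordinate of $\theta_j$ is $1$, and the other coordinate, if there is one, has absolute value at most $1/2$.

The boxes $D_j=z_j+B_{2w}$ are disjoint subsets of $B_{n/2}$ for large $n$. Put $U_j=\bigcup_{i<j}D_i$.

**Step 2: one box carries little information.** Define $Y_j^\zeta=(X^\zeta_{\Lambda\setminus U_j},\Sigma)$. Thus $Y_j^\zeta$ consists of $Y_{j+1}^\zeta$ together with $X^\zeta_{D_j}$. For $\zeta\sim\mu$, the chain rule and Lemma 6 give
$$\sum_{j=1}^Q\mathrm I\big(\zeta;X^\zeta_{D_j}\mid Y^\zeta_{j+1}\big)\le\mathrm I(\zeta;X^\zeta\mid\Sigma)\le Cwn^{d-1}.$$
By (12), for large $n$ one of the terms is at most $n^{-1/3}$. Fix such a $j$.

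Let $\Gamma$ be an everywhere defined version of the conditional law of $X^\zeta_{D_j}$ given $Y^\zeta_{j+1}$, when $\zeta\sim\mu$. For a deterministic $\zeta$, let $F(\zeta)$ be the total variation distance between the law of $Y_j^\zeta$ and the law obtained by sampling $Y^\zeta_{j+1}$ and then filling in $D_j$ with $\Gamma$. The function $F$ depends only on $B_{2n}$. By the inequalities of Pinsker and Jensen, $\mu(F)\le n^{-1/6}$.

Suppose that $\zeta,\zeta'$ agree outside $z_j+B_w$. By (2), $\mathrm{TV}(Y^\zeta_{j+1},Y^{\zeta'}_{j+1})=O(n^{-\infty})$. The kernel $\Gamma$ is the same for both. So the triangle inequality and Lemma 5 give
$$\|\zeta\tilde P_T-\zeta'\tilde P_T\|_{G\setminus U_j}\le F(\zeta)+F(\zeta')+O(n^{-\infty}).\tag{13}$$

**Step 3: moving an ambiguity.** Let $\eta,\eta'$ differ only at $z_j$, and run them for time $T$ with the same marks. The resulting configurations agree outside $z_j+B_w$ with probability $1-O(n^{-\infty})$. By (5), each has law within $1/n$ of $\mu$ on $B_{2n}$. Averaging (13) gives
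$$\|\eta\tilde P_{2T}-\eta'\tilde P_{2T}\|_{G\setminus U_j}\le3n^{-1/6}.$$

After translation, Lemma 4 applies with $\tau=2T$, $U=U_j-z_j$ and $\delta=3n^{-1/6}$. Write $\theta=\theta_j$. By (12), $\theta\cdot y\ge w^2-3w$ for all $y\in U$. Therefore
$$\sum_yk(y)e^{-\theta\cdot y/w}\le2|B_n|e^{3-w}+6e^{3/2}n^{-1/6}|B_w|+\sum_{|y|>w}e^{-|y|/2+3|y|/(2w)}.$$
This is at most $1/2$ for large $n$. So the seminorm $[f]_\theta=\sup_xe^{\theta\cdot x/w}\Delta_xf$ satisfies
$$[\tilde P_{2T}f]_\theta\le\tfrac12[f]_\theta\tag{14}$$
for every admissible system on $\mathbb Z^d$.

**Step 4: all directions.** Repeat Steps 2 and 3 with reflected and rotated copies of the chain, one for each of the $2d$ coordinate directions. This requires no symmetry of the dynamics. For one fixed large $n$, we obtain $2d$ vectors $\theta$ that satisfy (14), with
$$\max_\theta\theta\cdot x\ge|x|/2\quad\text{for all }x.$$

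Let $f$ take values in $[0,1]$ and depend only on $B_L$. Then $[f]_\theta\le e^{3L/(2w)}\le e^L$. Iterating (14) and choosing the best $\theta$ for each $x$ gives
$$\Delta_x(\tilde P_{2iT}f)\le2^{-i}e^Le^{-|x|/(2w)}\qquad(i\ge0).$$
Summing over $x$ gives $\operatorname{osc}\tilde P_{2iT}f\le C2^{-i}e^L$. The oscillation is nonincreasing in time, and invariant measures exist by compactness. Theorem 2 follows with $\varepsilon=e^{-n}$ and $\gamma=(\log2)/(2T)$. ∎
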